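\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathsf G}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\cW}{\mathcal W_k^{(d)}}
\newcommand{\cC}{\mathcal C_k^{(d)}}
\newcommand{\cQ}{\mathcal Q_k^{(d)}}
\DeclareMathOperator{\Res}{Res}

\title{Modular forms as symmetric multiple Eisenstein series of prescribed depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Hara, Sakugawa and Tasaka proved that every cusp form for ${\rm SL}_2(\Z)$ is a linear combination of symmetric multiple Eisenstein series of depth three. We show that, in weight $k$, three can be replaced by any depth $d$ with $2\le d\le 2k/5-O(1)$. For large $k$, all modular forms are obtained whenever $2\le d\le k/3$. A subspace of bounded codimension is obtained up to depth $(1/2-\varepsilon)k$, while convergent series exist only up to depth $k/2$. We use only sums of convergent series over all permutations of an index, and for these sums the constants $1/3$ and $2/5$ are optimal.
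\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks in which depths a modular form can be written in terms of \emph{symmetric multiple Eisenstein series}. Throughout, $k$ is a positive even integer and $q=e^{2\pi i\tau}$. We write $R=\Q[E_2,E_4,E_6]$ for the ring of quasimodular forms and $\Delta=\eta^{24}$ for the discriminant. The spaces of quasimodular, modular and cusp forms of weight $k$ in $R$ are $R_k\supset M_k\supset S_k$.

\subsection{Main results}

Call an index $\bk=(k_1,\ldots,k_d)$ \emph{convergent} if all $k_i\ge2$. Its weight is $k_1+\cdots+k_d$ and its depth is $d$. The multiple Eisenstein series is
$G_{\bk}=\sum_{0<\lambda_1<\cdots<\lambda_d}\lambda_1^{-k_1}\cdots\lambda_d^{-k_d}$,
where $\Z\tau+\Z$ is ordered lexicographically and Eisenstein summation is used. Hara, Sakugawa and Tasaka \cite{HST} introduced the symmetric series
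\[
\widetilde G^S_{\bk}=\frac1{(2\pi i)^{k_1+\cdots+k_d}}\sum_{j=0}^d(-1)^{k_{j+1}+\cdots+k_d}G_{k_1,\ldots,k_j}G_{k_d,\ldots,k_{j+1}}.
\]
They also allow entries equal to $1$, by shuffle regularization. Their main theorem \cite[Theorem 1.1]{HST} says that $S_k$ lies in the span of the series of weight $k$ and depth $3$. They also show that the span in depth $2$ is $M_k\oplus\Q E_2E_{k-2}$ for $k\ge6$ \cite[Theorem 1.2 (i)]{HST}.

These results follow the work of Gangl, Kaneko and Zagier \cite{GKZ} on double Eisenstein series. They rest on the classical fact that products of at most two Eisenstein series span $M_k$, for which Bachmann and van Ittersum \cite{BI} recently found an elementary proof. We know of no earlier result of this kind for symmetric series of a prescribed depth $d\ge4$. Note that no terms of smaller depth are allowed.

Let $\cC$ be the $\Q$-span of the $\widetilde G^S_{\bk}$ with $\bk$ convergent of weight $k$ and depth exactly $d$. Let $\cW\subset\cC$ be the span of the corresponding \emph{permutation sums}
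$\sum_{\sigma\in\mathfrak S_d}\widetilde G^S_{k_{\sigma(1)},\ldots,k_{\sigma(d)}}$.
Our first result is the following.

\begin{theorem}\label{thm:1}
There are absolute constants $k_0$ and $C$ such that the following hold for all $k\ge k_0$ and $d\ge2$.
\begin{enumerate}
\item[(i)] We have $M_k\subset\cW$ if and only if $d\le k/3$.
\item[(ii)] We have $S_k\subset\cW$ if $d\le 2k/5-C$, and only if $d\le(2k+1)/5$.
\end{enumerate}
\end{theorem}

The space $\cC$ is zero for $d>k/2$. Our second result shows that $1/3$ and $2/5$ begin a sequence of thresholds $s/(2s+1)$ tending to $1/2$. Put $\mu_s=\lfloor s^2/4\rfloor$.

\begin{theorem}\label{thm:2}
For each integer $s\ge1$ there is a constant $C_s$ such that the following hold for $2\le d\le k/2$.
\begin{enumerate}
\item[(i)] If $(s-1)(k-2d+1)\le d$, then $\cW\cap M_k\subset\Delta^{\mu_s}M_{k-12\mu_s}$.
\item[(ii)] If $s(k-2d)\ge d+C_s$, then $\cW\cap M_k\supset\Delta^{\mu_s}M_{k-12\mu_s}$.
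\end{enumerate}
\end{theorem}

Thus, if $d/k$ stays in a compact subset of $\bigl(\frac{s-1}{2s-1},\frac s{2s+1}\bigr)$ and $k$ is large, the modular forms in $\cW$ are exactly those that vanish to order at least $\lfloor s^2/4\rfloor$ at the cusp. For $2\le d\le(1/2-\varepsilon)k$, the codimension of $\cC\cap M_k$ in $M_k$ is bounded in terms of $\varepsilon$.

Our third result determines all quasimodular forms in $\cC$, and includes a range valid in every weight. Let $\cQ\subset R_k$ be spanned by the products of at most $d$ of the series $E_2,E_4,E_6,E_8,\ldots$. By the classical fact above,
\begin{equation}\label{eq:Q}
\cQ=\bigoplus_{j=0}^{d-2}E_2^jM_{k-2j}\oplus\Q E_2^{d-1}E_{k-2d+2}\qquad(2\le d\le k/2).
\end{equation}

\begin{theorem}\label{thm:3}
Let $d\ge2$. If $k\ge4d-2$, or if $k\ge\max(3d,k_0)$, then
\[\cC\cap R_k=\cW=\cQ.\]
\end{theorem}

The case $d=3$, $k\ge10$ contains \cite[Theorem 1.1]{HST}.

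We do not compute $k_0$ or $C_s$. The necessity statements in Theorems \ref{thm:1} and \ref{thm:2} concern permutation sums only. We leave open whether other combinations, or regularized series, give all of $S_k$ in still larger depth.

\subsection{Organization of the article}

Section \ref{sec:2} describes $\cW$ by an ideal $J_d\subset R$ generated by Taylor coefficients of two theta functions. Section \ref{sec:3} studies $J_d$ at the cusp, where the thresholds come from interpolation by exponential polynomials. Section \ref{sec:4} shows, by a $p$-adic contraction, that there is no obstruction away from the cusp. The main results are deduced in Section \ref{sec:5}. The range $k\ge4d-2$ is treated in Appendix \ref{app:A}, and a rank computation needed for the exact bound $k/3$ in Appendix \ref{app:B}.

\section{Permutation sums and the theta function}\label{sec:2}

In this section we fix $d\ge2$ and reduce the study of $\cW$ to that of an ideal.

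\subsection{Algebraic setups on symmetric functions}

Let $\Lambda$ be the span of the monomial symmetric functions $m_\lambda(x_1,x_2,\ldots)$ with all parts of $\lambda$ at least $2$. It is the polynomial ring over $\Q$ in the power sums $P_2,P_3,\ldots$. Let $\Lambda^{(d)}$, $\Lambda^{\le d}$ and $\Lambda^{\ge d}$ be the spans of those $m_\lambda$ whose length $\ell(\lambda)$ is $d$, at most $d$ and at least $d$. Then $\Lambda^{\le d}$ consists of the polynomials of degree at most $d$ in the $P_j$, and
\begin{equation}\label{eq:pieri}
P_j\Lambda^{(n)}\subset\Lambda^{(n)}+\Lambda^{(n+1)}.
\end{equation}
In particular, $\Lambda^{\ge d}$ is an ideal.

Let $\G(m_\lambda)$ be the sum of $\widetilde G^S_{\bk}$ over the distinct rearrangements $\bk$ of $\lambda$. By the stuffle relation \cite[Proposition 3.7]{HST}, $\G$ is a ring homomorphism. It sends $P_j$ to $2G_j/(2\pi i)^j$ for even $j$ and to $0$ for odd $j$, so its image is $R$. The weight $k$ parts of $\G(\Lambda^{(d)})$ and $\G(\Lambda^{\le d})$ are $\cW$ and $\cQ$.

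Let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $2\pi i(\Z\tau+\Z)$. The Jacobi theta function has the classical expressions
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta(z)=\sum_{n\ge1}\theta_nz^n&=z\exp\Bigl(-\sum_{j\ge2}\G(P_j)\frac{z^j}j\Bigr)=e^{E_2z^2/24}\sigma(z)\\
&=\eta^{-3}\sum_{x\in\Z+1/2}(-1)^{x-1/2}q^{x^2/2}e^{xz},
\end{aligned}
\end{equation}
with $\theta_n\in R_{n-1}$. If $\prod_i(1-z_ix)=1+\sum_{j\ge2}a_jx^j$, the Cauchy identity gives
\begin{equation}\label{eq:cauchy}
\prod_i\frac{\theta(z_i)}{z_i}=\sum_\lambda\G(m_\lambda)\,a_{\lambda_1}a_{\lambda_2}\cdots.
\end{equation}
See \cite{AGOS} for related uses of symmetric functions of inverse lattice points. Put
\[
A=\theta^2=\sum_{n\ge0}A_nz^{2n+2},\qquad B=\theta'^2-\theta\theta''=\sum_{n\ge0}B_nz^{2n},
\]
so that $A_n,B_n\in R_{2n}$ and $A_0=B_0=1$. Define the ideal
\[J_d=(A_n,\ B_{n+1}\mid n\ge d)\subset R.\]
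It is the smallest ideal modulo which $A$ and $B$ have degree at most $2d$ in $z$. The Weierstrass addition formula reads
$\theta(y+w)\theta(y-w)=A(y)B(w)-B(y)A(w)$.
Since $\theta$ is odd, it implies that
\begin{equation}\label{eq:degree}
\theta(w_1+y)\,\theta(w_2\pm y)\ \text{ has degree at most $2d$ in $y$ modulo $J_d$.}
\end{equation}

\begin{lemma}\label{lem:ideal}
We have $\G(\Lambda^{\ge d})=J_d$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cauchy} to $(w+y,w-y,-2w)$, for which $a_2$ and $a_3$ are linear in $y^2$. It shows that $\theta(y+w)\theta(y-w)$ has degree at most $2d$ in $y$ modulo $\G(\Lambda^{\ge d})$. The coefficients of $w^0$ and $w^2$ give $J_d\subset\G(\Lambda^{\ge d})$.

Conversely, let $L$ be a linear form on $R_k$ that kills $J_d\cap R_k$. Apply $L$ to the degree $k$ part of $\prod_{i=1}^k\theta(z_i)/z_i$, and write $z_1=w+y$, $z_2=w-y$. By \eqref{eq:degree}, the resulting polynomial has degree at most $2d-2$ in $y$.

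Fix complex numbers $a_2\ne0,a_3,\ldots,a_k$, and take for the $z_i$ the roots of $z^k+t(a_2z^{k-2}+\cdots+a_k)$. As $t\to\infty$, all but two roots stay bounded. The other two, $z_1$ and $z_2$, are $O(t^{1/2})$ and have bounded sum. Hence
\[\sum_{|\lambda|=k}L(\G(m_\lambda))\,a_{\lambda_1}a_{\lambda_2}\cdots\, t^{\ell(\lambda)}=O(t^{d-1}).\]
So $L$ kills $\G(m_\lambda)$ whenever $\ell(\lambda)\ge d$.
\end{proof}

\subsection{Passing to a single depth}

The next proof uses relations that come from double periodicity. This source of relations among multiple Eisenstein series was used by Kanno and Kina \cite{KK}.

\begin{proposition}\label{prop:W}
We have $\cW=J_d\cap\cQ$.
\end{proposition}

\begin{proof}
Put $\fK=\ker\G$ and $\fK'=(\fK\cap\Lambda^{\le d})+(\fK\cap\Lambda^{\ge d})$. It suffices to prove $\fK=\fK'$. Indeed, suppose that $X\in\Lambda^{\le d}$ and $Y\in\Lambda^{\ge d}$ have the same image. Write $X-Y=X'+Y'$ with $X'$ and $Y'$ in the two summands of $\fK'$. Then $X-X'=Y+Y'$ lies in $\Lambda^{(d)}$ and has that image too. Lemma \ref{lem:ideal} then gives the claim.

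Every element of $\fK\cap(\Lambda^{(n)}+\Lambda^{(n+1)})$ lies in $\fK'$, for any $n$. By \eqref{eq:pieri}, $\fK'$ therefore contains the ideal $\mathfrak o=(P_3,P_5,\ldots)$.

\emph{Step 1: residue relations.} Define a homomorphism $\iota\colon\Lambda\to\Lambda((z))$ by
\[\iota(F)=F\Bigl(\frac1z,\frac{x_1}{1+zx_1},\frac{x_2}{1+zx_2},\ldots\Bigr).\]
Its image consists of the polynomials in
$u=\iota(P_2)=z^{-2}+\sum_{j\ge2}(j-1)P_j(-z)^{j-2}$
and its derivatives. Only terms that use the variable $1/z$ have a residue. So $\Res\circ\,\iota$ maps $\Lambda^{(n+1)}$ to $\Lambda^{(n)}$.

Since $\G(u)=\wp-E_2/12$, the series $\G(\iota(F))$ is an elliptic function with at most one pole, and its residue vanishes. Consequently $\Res\iota(F)$ and $P_4\Res\iota(F)$ lie in $\fK'$ for all $F$.

For even $m\ge8$ put $\rho_m=\Res(u'^2u^{(m-7)})\in\Lambda^{\le2}$. It has weight $m$ and does not involve $P_2$. The coefficient of $P_m$ in it is
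\[4(m-1)\bigl((m-2)!/5!+(m-2)(m-6)!\bigr)\ne0.\]
As $E_2,E_4,E_6$ are algebraically independent, $\mathfrak o$ and the $\rho_m$ generate $\fK$.

\emph{Step 2: $\mathfrak a\fK\subset\fK'$, where $\mathfrak a=(P_6,P_8,\ldots)$.} Put $U=\mathfrak o+\Lambda^{\le d-2}+\Lambda^{\ge d}$. Since $\rho_mU\subset\fK'$, it is enough to show $\mathfrak a\subset U$. For this we need $m_\lambda\in U$ when $\ell(\lambda)=d-1$ and $\lambda_1\ge6$.

Let $\ell(\lambda)=d-1$. If $\lambda$ has an odd part $j$, then $m_\lambda$ is a multiple of $P_jm_{\lambda\setminus j}$ modulo $\Lambda^{\le d-2}$, so $m_\lambda\in U$. If all parts are even and $\lambda_1\ge6$, consider $P_3m_{(\lambda_1-3,\lambda_2,\ldots)}$. It contains $m_\lambda$, and its other terms have length $d$ or an odd part. Again $m_\lambda\in U$.

\emph{Step 3: the remaining relations.} Work modulo $\mathfrak o$. Then $\fK=\fK_0[P_2]$, where $\fK_0$ is the ideal of $\Q[P_4,P_6,\ldots]$ generated by the $\rho_m$. We have $\rho_8=504P_8-216P_4^2$, and $\rho_m\in\mathfrak a$ for $m\ge10$. So $P_4^2\rho_m\in\mathfrak a\fK$ for $m\ge10$. Hence $\fK_0$ is spanned by
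\begin{equation}\label{eq:family}
\fK_0\cap\mathfrak a\fK,\qquad\rho_m,\qquad P_4\rho_m\qquad(m\ge8),
\end{equation}
together with one element $P_4^b\rho_8$ in each weight $4b+8$, $b\ge2$. In these weights the elements \eqref{eq:family} lie in $\mathfrak a$, whereas
\[\rho_b':=\Res\bigl((u'')^bu'^3\bigr)\equiv2^{b+3}(3b-3)(3P_4)^{b+2}\not\equiv0\pmod{\mathfrak a}.\]
Thus \eqref{eq:family} and the $\rho'_b$ span $\fK_0$.

For each $X$ in this spanning set and each $a\ge0$, the space $\fK'$ contains $P_2^aX$ plus terms of lower degree in $P_2$. For $X\in\mathfrak a\fK$ this is Step 2. In the other cases, insert the factor $u^a$ into the residue. Induction on the degree in $P_2$ gives $\fK=\fK'$.
\end{proof}

\section{Expansion at the cusp}\label{sec:3}

We now relate the Fourier coefficients of elements of $J_d$ to exponential polynomials, and derive the obstruction in Theorem \ref{thm:2}.

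\subsection{Exponential polynomials}\label{ssc:exp}

For $F\in R$, let $\widehat F\in\Q[[q]][g]$ be obtained by replacing $E_2$ with $E_2+12g$. If $F\in R_k$, its degree in $g$ is at most $k/2$. From \eqref{eq:theta} we get
\begin{equation}\label{eq:hat}
\widehat A=e^{gz^2}A,\qquad\widehat B=e^{gz^2}(B-gA),\qquad A=\sum_{r\in\Z}\gamma_r(q)e^{rz},
\end{equation}
where $\gamma_r=(-1)^{r-1}\eta^{-6}\sum_{m\equiv r+1\,(2)}q^{(r^2+m^2)/4}$. Thus $\gamma_r=\gamma_{-r}$ is $q^{\mu_r}$ times an integral power series with constant term $1$ or $-2$. The coefficient of $e^{rz}$ in $B$ is likewise divisible by $q^{\mu_r}$.

For $r\ge0$ put $h_n^{(r)}=[z^{2n}]\,e^{gz^2}\cosh(rz)$. Given integers $K\ge N\ge1$, put $H=K-N$ and consider the polynomials
\begin{equation}\label{eq:gens}
g^ih_n^{(r)}\qquad(0\le r\le s,\quad i\ge0,\quad n\ge N,\quad i+n\le K).
\end{equation}
Encode a polynomial $f(g)$ of degree at most $K$ by the function
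\[\varphi_f(x)=(K-x)!\,(2x)!\,[g^{K-x}]f\qquad(x=0,1,\ldots,K).\]
Write $y^{\underline i}=y(y-1)\cdots(y-i+1)$ and $Q_{i,l}(x)=(K-x)^{\underline i}\,(2x)^{\underline{2l}}$. For $f=g^ih_n^{(r)}$ and $l=K-n-i$, direct expansion gives
\begin{equation}\label{eq:phi}
\varphi_f(x)=r^{2x-2l}Q_{i,l}(x)\quad(r\ge1),\qquad\varphi_f(x)=Q_{i,l}(x)\mathbf 1_{x=l}\quad(r=0).
\end{equation}
Here $i+l\le H$, so $\deg Q_{i,l}\le2H$.

\begin{lemma}\label{lem:interp}
\begin{enumerate}
\item[(i)] If $s(2H+1)<N$, then $1$ is not in the span of \eqref{eq:gens}.
\item[(ii)] Suppose that $s(2H+1)\ge N$ and that $p>2s$ is prime. Then every $f\in\Z_p[g]$ of degree at most $K$ is a linear combination of \eqref{eq:gens} with coefficients in $p^{-2K}\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the shift $x\mapsto x+1$, and put $\Pi=\prod_{r=1}^s(T-r^2)^{2H+1}$.

(i) If $f$ is in the span, then $\varphi_f$ agrees on $H<x\le K$ with a sequence killed by $\Pi$. The function $\varphi_1$ vanishes at the first $N-1\ge\deg\Pi$ of these points but not at the last. This is impossible.

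(ii) A $\Z_p$-valued sequence on $\Z$ killed by $\Pi$ can be prescribed freely at $\deg\Pi$ consecutive points. Choose one that agrees with $\varphi_f$ on $H<x\le K$. The $r^2$ are distinct units modulo $p$. So this sequence is $\sum_rr^{2x}Q_r(x)$, where each $Q_r$ is a $\Z_p$-valued polynomial of degree at most $2H$. In particular $(2H)!\,Q_r\in\Z_p[x]$.

The $Q_{0,l}$ with $l\le H$ and the $Q_{1,l}$ with $l<H$ form a $\Z_p$-basis of the polynomials of degree at most $2H$. This expresses the chosen sequence by \eqref{eq:phi}. What remains of $\varphi_f$ is integral and supported on $x\le H$, and $h^{(0)}_{K-l}$ corresponds to $(2l)!\,\mathbf 1_{x=l}$. The denominators that occur divide $(2H)!$ in $\Z_p$, and hence divide $p^{2K}$.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{prop:obstruction}
Let $s\ge1$, $2\le d\le k/2$ and $(s-1)(k-2d+1)\le d$. Then every $F\in J_d\cap M_k$ is divisible by $\Delta^{\mu_s}$.
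\end{proposition}

\begin{proof}
Take $K=k/2+1$ and $N=d+1$, so that $2H+1=k-2d+1$. Write $F$ as a combination of the generators of $J_d$ with homogeneous coefficients. Let $\mu<\mu_s$. By \eqref{eq:hat}, the coefficient of $q^\mu$ in $\widehat F$ is a combination of the polynomials \eqref{eq:gens} with $r\le s-1$. Since $F$ is modular, this coefficient is constant in $g$. It vanishes by Lemma \ref{lem:interp} (i).
\end{proof}

\section{$p$-adic estimates}\label{sec:4}

We prove two estimates. By the first, a fixed power of $\Delta$ makes every form exponentially small modulo $J_d$. By the second, a multiple of $\Delta^{\mu_s}$ can be made divisible by any fixed power of $\Delta$, modulo $J_d$, at a smaller exponential cost.

Fix a prime $p\ge5$, and extend scalars to $\Q_p$ without changing notation. Let $\|\cdot\|$ be the Gauss norm on $R$ with unit ball $R^\circ=\Z_p[E_2,E_4,E_6]$. It is multiplicative, and $\|\Delta\|=1$. Put $\|F\|_d=\inf_{X\in J_d}\|F-X\|$. This is an ultrametric seminorm with $\|hF\|_d\le\|h\|\,\|F\|_d$. Constants called $C$ never depend on $k$, $d$ or $F$.

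With $D=q\,d/dq$, formula \eqref{eq:theta} gives the heat equation
\begin{equation}\label{eq:heat}
(n+1)(n+2)\theta_{n+2}=(2D+E_2/4)\theta_n.
\end{equation}
By Ramanujan's equations, $D$ preserves $R^\circ$. So $n!\,\theta_n\in R^\circ$. Hence the coefficient of $z^l$ in any product of derivatives of $\theta$ has norm at most $p^l$.

\subsection{Division by Taylor coefficients of $\theta$}

We use the Brian\c con--Skoda theorem of Lipman and Sathaye \cite{LS}; see also \cite[Chapter 13]{HS}. It says that, for any ideal $I$ in a regular ring of dimension $n\ge1$, the integral closure of $I^n$ is contained in $I$.

\begin{lemma}\label{lem:division}
Let $k\ge48$ and $N=\lfloor k/24\rfloor$. Every $F\in R_k$ can be written as $\sum_{n\ge N}f_n\theta_n$ with $f_n\in R_{k-n+1}$ and $\|f_n\|\le p^{2k}\|F\|$.
\end{lemma}

\begin{proof}
We may assume $\|F\|=1$. Let $I\subset R^\circ$ be generated by the $p^n\theta_n$ with $N\le n\le6N$. The ring $R^\circ$ is regular of dimension $4$, so it suffices to show that $p^{2k}F$ is integral over $I^4$.

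We apply the valuative criterion. Let $|\cdot|$ be a non-archimedean absolute value on the fraction field that is at most $1$ on $R^\circ$. Put $\lambda=\max_{j=2,4,6}|E_j|^{1/j}\le1$. Since $|F|\le\lambda^k$, it is enough to prove
$\max_{N\le n\le6N}|p^n\theta_n|\ge|p|^{12N}\lambda^{6N}$.
Extend the field and rescale the $E_j$ according to their weights, so that $\lambda=1$. It now suffices to prove
\[\epsilon:=\max_{N\le n\le6N}|\theta_n|\ge|p|^{6N}.\]

Suppose this fails. For a series $f$, put $u=-(f'/f)'$ and $U=u+E_2/12$, and consider
\[
f^6(u'''-12Uu'),\quad f^6\Bigl(u''-6U^2+\frac{E_4}{24}\Bigr),\quad f^6\Bigl(u'^2-4U^3+\frac{E_4}{12}U-\frac{E_6}{216}\Bigr).
\]
These are differential polynomials over $R^\circ$, homogeneous of degree $6$ in $f$, with at most six derivatives in each term. They vanish for $f=\theta$, because then $U=\wp$.

Take instead $f=\sum_{n<N}\theta_nz^n$. We get three polynomials of degree at most $6N-6$. Compare them with the case $f=\theta$. Their coefficients are integral combinations of products $\theta_{n_1}\cdots\theta_{n_6}$ with $\sum n_i\le6N$ and some $n_i\ge N$. So these coefficients have absolute value at most $\epsilon|p|^{-6N}<1$. Choose $\rho>1$ so close to $1$ that all three polynomials have Gauss norm $|\cdot|_\rho$ of radius $\rho$ less than $1$.

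Every rational function $h$ satisfies $|h'|_\rho\le\rho^{-1}|h|_\rho$. Therefore $u$, $u'$, $u''$ and $u'''/u'$ have norm less than $1$. Also $|f|_\rho\ge1$. The polynomial $f^3u'$ has constant term $-2$, so $|f^6u'|_\rho\ge1$. Dividing the first expression by $f^6u'$ gives $|U|_\rho<1$, and thus $|E_2|<1$. The other two give $|E_4|<1$ and $|E_6|<1$. This contradicts $\lambda=1$.
\end{proof}

\subsection{Theta functions along a lattice vector}

For $n\ge2$, let $\phi_{n,1},\ldots,\phi_{n,n}\in R[[z]]$ denote $\theta^n,\theta^n\wp,\theta^n\wp',\ldots,\theta^n\wp^{(n-2)}$. The next lemma is a form of the classical theta decomposition.

\begin{lemma}\label{lem:theta}
Let $v\in\Z^r$ and $n=v\cdot v\ge2$. For $w\in v^\perp$ put $\Theta_v(z,w)=\prod_i\theta(v_iz+w_i)$.
\begin{enumerate}
\item[(i)] We have $\Theta_v=\sum_\nu\phi_{n,\nu}(z)\psi_\nu(w)$, where each $\psi_\nu$ is an $R$-linear combination of the series $[z^j]\Theta_v$ with $j\le n$.
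\item[(ii)] If $v$ is primitive, there is $c$ such that each $\Delta^c\phi_{n,\nu}$ is a finite $R$-linear combination of Taylor coefficients of $\Theta_v$ with respect to $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $v\cdot w=0$ and $\sum v_i\equiv n\pmod 2$, the quotient $\Theta_v/\theta(z)^n$ is elliptic in $z$. Its poles lie on the lattice and have order at most $n$. So it is a combination of $1,\wp,\ldots,\wp^{(n-2)}$, with coefficients read off from its Laurent expansion up to $z^0$.

(ii) Fix $\tau$, and expand $\Theta_v$ by \eqref{eq:theta} as a sum over $x\in(\Z+\frac12)^r$. As $v$ is primitive, its Fourier coefficients in $w$ are the subsums over the cosets $x+\Z v$. Each is a nonzero series in the $e^{\kappa z}$ with $\kappa\in x\cdot v+n\Z$. The numbers $x\cdot v$ fill $n$ classes modulo $n$. So the functions $\Theta_v(\cdot,w)$ span the whole space $\sum_\nu\C\phi_{n,\nu}$, and so do their Taylor coefficients in $w$.

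Now take the quotient of $\bigoplus_\nu R\phi_{n,\nu}$ by the submodule generated by these Taylor coefficients. It is defined over $\Q$. By \eqref{eq:theta}, the series $\Theta_v/\theta(z)^n$ depends on $E_2$ only through the unit $e^{E_2(w\cdot w)/24}$, which does not change that submodule. Every $(E_4,E_6)\in\C^2$ with $\Delta\ne0$ comes from some $\tau$ up to scaling. Hence the quotient is supported on $\Delta=0$, and the Nullstellensatz gives $c$.
\end{proof}

\begin{lemma}\label{lem:products}
For integers $r\ge2$ and $a\ge1$ there are $c$ and $C$ such that, for all $d$ and all $n_1,\ldots,n_r\ge1$ with sum $m$,
\[\|\Delta^c\theta_{n_1}\cdots\theta_{n_r}\|_d\le Cp^{3m-a(m-2d)}.\]
\end{lemma}

\begin{proof}
First fix $n=2+bp^{2a}$ with an integer $b\ge0$. Let $v=(1,1,p^a,\ldots,p^a)\in\Z^{b+2}$. A Taylor coefficient of $\Theta_v$ in $w$ is a linear combination of series
\[\theta^{(i_1)}(z)\theta^{(i_2)}(z)\prod_{j\ge3}\theta^{(i_j)}(p^az).\]
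By \eqref{eq:degree}, the product of the first two factors has degree at most $2d$ modulo $J_d$. So Lemma \ref{lem:theta} (ii) gives $c$ and $C$, depending on $n$, with
\begin{equation}\label{eq:small}
\|\Delta^c[z^l]\phi_{n,\nu}\|_d\le Cp^{l-a(l-2d)}\qquad(l\ge0).
\end{equation}

Let $\mathcal U\subset\Z^r$ be a finite set of representatives modulo $p^{2a}$ of the vectors with $u\cdot u\equiv2\pmod{p^{2a}}$. Choose $c$ and $C$ so that \eqref{eq:small} holds for all $n=u\cdot u$ with $u\in\mathcal U$.

Let $y_0=(1,1,0,\ldots,0)$ and $y\in y_0+p\Z_p^r$. By Hensel's lemma, $y\cdot y/2$ is the square of a unit. Hence $y$ is a unit multiple of some $u\in\mathcal U$ modulo $p^{2a}$. Since $u\cdot u$ is a unit, we can write $y=zu+w$ with $z\in\Z_p^\times$, $w\perp u$ and $w\in p^a\Z_p^r$.

Let $\Phi_m(y)$ be the degree $m$ part of $\prod_i\theta(y_i)$, and apply Lemma \ref{lem:theta} (i) to $u$. The degree $m-l$ part of $\psi_\nu$, evaluated at $w$, has norm at most $Cp^{(1-a)(m-l)}$. Together with \eqref{eq:small}, this gives
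\[\|\Delta^c\Phi_m(y_0+px)\|_d\le Cp^{m-a(m-2d)}\qquad(x\in\Z_p^r).\]
Expand this polynomial in $x$ by Newton's interpolation formula. Its coefficients satisfy the same bound times $|m!|_p^{-1}\le p^m$. Its part of top degree is $p^m\Delta^c\Phi_m(x)$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:contract}
For each $\varepsilon>0$ there are $c\ge1$ and $C$ such that
\[\|\Delta^cF\|_d\le Cp^{-4k}\|F\|\]
whenever $F\in R_k$ and $k-2d\ge2\varepsilon k$.
\end{proposition}

\begin{proof}
By enlarging $C$ we may assume $\varepsilon k\ge1200$. Choose $r\ge2$ with $(24/25)^r\le\varepsilon$. Apply Lemma \ref{lem:division} to $F$, and then to each cofactor as long as its weight exceeds $\varepsilon k$. Each round multiplies the weight of the cofactor by at most $24/25$, so $r$ rounds suffice. Padding with $\theta_1=1$, we write $F$ as a sum of terms $f\theta_{n_1}\cdots\theta_{n_r}$ with
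\[\|f\|\le p^{2rk}\|F\|,\qquad(1-\varepsilon)k\le n_1+\cdots+n_r\le k+r.\]
Lemma \ref{lem:products} gives $\|\Delta^cF\|_d\le Cp^{(2r+3-a\varepsilon)k}\|F\|$. Take $a\ge(2r+7)/\varepsilon$.
\end{proof}

\subsection{Approximation at the cusp}

In the next statement the exponent $3k$ does not depend on $c$. This is what allows us to combine it with Proposition \ref{prop:contract}.

\begin{proposition}\label{prop:approx}
Let $s,c\ge1$, $p>2s$ and $\mu=\mu_s$. There is $C$ with the following property. If $s(k-2d)\ge d+C$ and $F\in R_{k-12\mu}$, then there is $F_1\in R_{k-12(\mu+c)}$ with
\[\Delta^\mu F\equiv\Delta^{\mu+c}F_1\pmod{J_d},\qquad\|F_1\|\le Cp^{3k}\|F\|.\]
\end{proposition}

\begin{proof}
We have $A=e^{E_2z^2/12}\sigma^2$ and $\|[z^{2j+2}]\sigma^2\|\le|(2j+2)!|_p^{-1}\le p^{2j}$. So $12^dd!\,A_d$ is monic of degree $d$ in $E_2$ over $\Z_p[p^{-4}E_4,p^{-6}E_6]$. Replacing $F$ by its remainder multiplies its norm by at most $p^k$. It is therefore enough to treat $F$ of norm $1$ and degree less than $d$ in $E_2$, and to obtain $\|F_1\|\le Cp^{2k}$.

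Put $t=\mu+c$. Expanding in powers of $E_2+12g$ gives two facts about homogeneous elements of $R$.
\begin{enumerate}
\item[(a)] If $\widehat X\equiv0\pmod{q^t}$, then $\Delta^t$ divides $X$.
\item[(b)] Every element of $\Z_p[[q]][g]$ of degree at most $j-6t$ in $g$ is congruent modulo $q^t$ to $\widehat X$ for some $X\in R^\circ$ of weight $2j$.
\end{enumerate}
For (b), use the forms $\Delta^iE_4^\alpha E_6^\beta$ with $0\le i<t$, which exist in each even weight at least $12t$.

Choose $b\ge s$ such that $q^t$ divides $\gamma_r$ for all $r>b$. Put $\nabla=\partial_z-2gz$. For $0\le r\le s$, formula \eqref{eq:hat} gives a nonzero integer $\beta_r$ with
\begin{equation}\label{eq:isolate}
\prod_{0\le j\le b,\ j\ne r}(\nabla^2-j^2)\,\widehat A\equiv\beta_r\gamma_r(q)\,e^{gz^2}\cosh(rz)\pmod{q^t}.
\end{equation}
Here $\nabla^2=\partial_z^2-4gz\partial_z-2g+4g^2z^2$. So the coefficient of $z^{2n}$ on the left is $\sum_{m\ge n-b-1}f_m(g)\widehat A_m$, with $f_m\in\Z[g]$ of degree at most $n+b-1-m$.

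Put $N=d+1+b$ and $K=k/2-6t-b$. For large $C$ we have $K\ge N$ and $s(2(K-N)+1)\ge N$. Let $h$ be one of the polynomials \eqref{eq:gens}, and let $\mu\le j<t$. Then $q^j/\gamma_r\in\Z_p[[q]]$ for $r\le s$, and $\|A_m\|\le p^{2m+2}$. Thus \eqref{eq:isolate} and (b) give $X\in J_d\cap R_k$ with $\widehat X\equiv q^jh\pmod{q^t}$ and $\|X\|\le Cp^k$.

Each coefficient of $q^j$ in $\Delta^\mu\widehat F$ lies in $\Z_p[g]$ and has degree less than $d$. It vanishes for $j<\mu$. Lemma \ref{lem:interp} (ii) therefore gives $X\in J_d\cap R_k$ with $\widehat X\equiv\Delta^\mu\widehat F\pmod{q^t}$ and $\|X\|\le Cp^{2k}$. By (a), we can take $F_1=(\Delta^\mu F-X)/\Delta^t$.
\end{proof}

\section{Proof of the main results}\label{sec:5}

We prove Theorem \ref{thm:2} first, and then deduce Theorems \ref{thm:1} and \ref{thm:3}. By Proposition \ref{prop:W} and \eqref{eq:Q}, we have $\cW\cap M_k=J_d\cap M_k$.

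\subsection{Proof of Theorem \ref{thm:2}}

Part (i) is Proposition \ref{prop:obstruction}. For (ii) we prove the stronger statement
\begin{equation}\label{eq:main}
\Delta^{\mu_s}R_{k-12\mu_s}\subset J_d\qquad\text{if }s(k-2d)\ge d+C_s.
\end{equation}
It can be checked over $\Q_p$ for one prime $p>\max(3,2s)$. Put $\mu=\mu_s$ and $\varepsilon=1/(8s+4)$, and take $c$ from Proposition \ref{prop:contract}.

The hypothesis gives $k-2d\ge4\varepsilon k$ and $k\ge C_s/s$. So, for large $C_s$, Proposition \ref{prop:approx} applies in weight $k$, and Proposition \ref{prop:contract} applies in weight $k-12(\mu+c)$. For each $F\in R_{k-12\mu}$ they give $F_2\in R_{k-12\mu}$ with
\[\Delta^\mu F\equiv\Delta^{\mu+c}F_1\equiv\Delta^\mu F_2\pmod{J_d},\qquad\|F_2\|\le Cp^{-k}\|F\|.\]
Enlarge $C_s$ so that $Cp^{-k}\le1/2$. By iteration, $F$ lies in the closure of the subspace $\{X\in R_{k-12\mu}\mid\Delta^\mu X\in J_d\}$. This subspace is closed, being finite-dimensional. This proves \eqref{eq:main}. \qed

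\subsection{Proof of Theorem \ref{thm:1}}

Take $k_0=\max(18,3C_2)$. We may assume $d\le k/2$, since otherwise $\cW=0$.

(i) Suppose $k\ge\max(3d,k_0)$. Then $k-2d\ge6$, and Lemma \ref{lem:modDelta} gives $R_k\subset J_d+\Delta R_{k-12}$. Moreover $2(k-2d)-d\ge k/3\ge C_2$. So \eqref{eq:main} with $s=2$ yields
\begin{equation}\label{eq:third}
R_k\subset J_d\qquad\text{if }k\ge\max(3d,k_0).
\end{equation}
Hence $M_k\subset\cW$. If $d>k/3$, then Theorem \ref{thm:2} (i) with $s=2$ shows that $\cW\cap M_k\subset S_k$.

(ii) Sufficiency is Theorem \ref{thm:2} (ii) with $s=2$. If $5d\ge2k+2$, then Theorem \ref{thm:2} (i) with $s=3$ shows that $\Delta E_{k-12}\notin\cW$. \qed

\subsection{Proof of Theorem \ref{thm:3}}

Under either hypothesis we have $R_k\subset J_d$, by Proposition \ref{prop:quarter} or \eqref{eq:third}. Proposition \ref{prop:W} then gives $\cQ=\cW\subset\cC\cap R_k$.

For the other inclusion we use a theorem of Bachmann and Kanno \cite[Main Theorem A]{BK}, written in our ordering of indices. The algebra spanned by the convergent $G_{\bk}$ has a derivation $\delta$ with $\delta G_{k_1,\ldots,k_r}=-\frac12G_{k_1,\ldots,k_{r-1}}$ if $k_r=2$, and $\delta G_{k_1,\ldots,k_r}=0$ otherwise.

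A symmetric series of depth $d$ is a sum of products of total depth $d$, and $\delta$ lowers the total depth by one. So $\delta^{d-1}$ maps $(2\pi i)^k\cC$ into $\Q G_{k-2d+2}$. Hence every $F\in\cC\cap R_k$ satisfies $\partial^{d-1}F/\partial E_2^{d-1}\in\Q E_{k-2d+2}$. By \eqref{eq:Q}, $F\in\cQ$. \qed

\appendix
\section{Products of four theta functions}\label{app:A}

We first prove a spanning statement. It is an instance of Eichler's basis problem; see \cite{HPS}, and \cite{Martin} for the representation-theoretic method. We use the following consequence of the Jacquet--Langlands correspondence \cite{JL} and strong multiplicity one for ${\rm GL}_2$. An automorphic representation of the unit group of a definite quaternion algebra, if not one-dimensional, occurs once and is determined by almost all of its local components.

\begin{lemma}\label{lem:four}
The products $\theta_{n_1}\theta_{n_2}\theta_{n_3}\theta_{n_4}$ span $R$.
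\end{lemma}

\begin{proof}
We work over $\C$ and call the span $\mathcal T$. Let $\mathcal O$ be the Hurwitz order. Let $\chi$ be a cubic character of the units of $\mathcal O/(1+i)=\mathbb F_4$, extended by zero. For even $n\ge4$, let $\varrho$ be the $n$th symmetric power of the two-dimensional representation of the quaternions. Put
\[V=\{v\mid\chi(u)\varrho(u)v=v\text{ for all }u\in\mathcal O^\times\},\qquad T_m=\frac1{24}\sum_{x\in\mathcal O,\ x\bar x=m}\chi(x)\varrho(x)\Big|_V.\]
Averaging characters over the $24$ units gives
\[\dim V=\tfrac1{12}\bigl(n+1+3(-1)^{n/2}-4\epsilon_n\bigr)=\dim M_{n-4},\]
where $\epsilon_n=1,-1,0$ for $n\equiv0,1,2\pmod3$.

Since $\mathcal O$ has class number one, $V$ is a space of automorphic forms that are unramified at odd primes and transform by a fixed cubic character under $\mathcal O_2^\times$. The $T_m$ span its Hecke algebra. A vector with that character in an irreducible local representation at $2$ spans the representation together with its translate by $1+i$. The translate has the conjugate character. So each automorphic representation contributes at most a line to $V$. By the result quoted above, the $T_m$ span a space of dimension $\dim V$.

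Let $v\in V$, let $L$ be a linear form, and put $Y(x)=L(\varrho(x)v)$. This is a harmonic polynomial of degree $n$. For $\alpha\in\mathbb F_4^\times$ put $\vartheta_\alpha=\sum_{x\equiv\alpha}Y(x)q^{x\bar x/2}$. Right multiplication by units gives $\vartheta_\alpha=\bar\chi(\alpha)\vartheta_1$. Hence $\vartheta_1=8\sum_mL(T_mv)q^{m/2}$, and these series span a space of dimension $\dim M_{n-4}$.

The set $(\Z+\frac12)^4$ is the union of the two classes $\alpha\ne1$, and the sign $(-1)^{\sum(x_j-1/2)}$ distinguishes them. Thus
\[Y(\partial_z)\prod_{j=1}^4\theta(z_j)\Big|_{z=0}=\pm\sqrt{-3}\,\eta^{-12}\vartheta_1.\]
Since $Y$ is harmonic, the left side is unchanged if $\theta$ is replaced by $\sigma$. So it lies in $\mathcal T\cap M_{n-4}$. Comparing dimensions gives $M_{n-4}\subset\mathcal T$.

Finally, $\mathcal T$ is stable under $D+E_2/2$ by \eqref{eq:heat}. If $f$ is modular and $E_2^jf$ has weight $w$, this operator sends $E_2^jf$ to $\frac{w-j+6}{12}E_2^{j+1}f$ plus terms of lower degree in $E_2$. Induction on $j$ gives $\mathcal T=R$.
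\end{proof}

\begin{proposition}\label{prop:quarter}
If $k\ge4d-2$, then $R_k\subset J_d$.
\end{proposition}

\begin{proof}
Let $L$ be a linear form on $R_k$ that kills $J_d\cap R_k$. Let $\Phi$ be the result of applying $L$ to the degree $k+4$ part of $\prod_{j=1}^4\theta(z_j)$. By \eqref{eq:degree}, $\Phi$ vanishes to order at least $k+4-2d$ at each point $\mathbf e_i\pm\mathbf e_j$ of $\mathbb P^3$, $i\ne j$.

The eight such points with $i\in\{1,2\}$ and $j\in\{3,4\}$ form the reduced complete intersection with ideal
\[I=(z_1z_2,\ z_3z_4,\ z_1^2+z_2^2-z_3^2-z_4^2).\]
Powers of a complete intersection ideal are unmixed, so $\Phi\in I^{k+4-2d}$. Since $2(k+4-2d)>k+4$, we get $\Phi=0$. Lemma \ref{lem:four} gives $L=0$.
\end{proof}

\section{A rank computation modulo $\Delta$}\label{app:B}

We refine the interpolation of Section \ref{ssc:exp} for the constant Fourier coefficient.

\begin{lemma}\label{lem:modDelta}
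If $k\ge3d$ and $k-2d\ge6$, then $R_k\subset J_d+\Delta R_{k-12}$.
\end{lemma}

\begin{proof}
Put $\overline F=\widehat F|_{q=0}$. On $R_{2j}$ with $j\ge1$, this map has kernel $\Delta R_{2j-12}$. Its image has the basis $g^i$ ($0\le i\le j-2$) and $g^j+\frac j{12}g^{j-1}$. Put $\kappa=k/2$. It suffices to show that the image of $J_d\cap R_k$ has codimension at most one among the polynomials of degree at most $\kappa$. By \eqref{eq:hat},
\[\overline A_n=2\bigl(h^{(1)}_{n+1}-h^{(0)}_{n+1}\bigr),\qquad\overline B_n=g^n/n!-g\overline A_{n-1}.\]

Use the encoding $\varphi$ with $K=\kappa+1$, $N=d+1$ and $H=\kappa-d\ge3$. Let $\mathcal V$ be the space of pairs $(Q,\psi)$, where $Q$ is a polynomial of degree at most $2H$ and $\psi$ is a function on $\{1,\ldots,H\}$. Such a pair defines $\varphi$ by
\[\varphi(0)=0,\qquad\varphi(x)=\psi(x)\quad(1\le x\le H),\qquad\varphi(x)=Q(x)\quad(H<x\le K).\]
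Since $2H+1\ge d+1$, this maps $\mathcal V$ onto the polynomials in $g$ of degree at most $\kappa$. Let $\mathcal V'\subset\mathcal V$ be the preimage of the image of $J_d\cap R_k$. We show that it has codimension at most one.

By \eqref{eq:phi}, the pair $a_{i,l}=(Q_{i,l},Q_{i,l}\mathbf 1_{x\ne l})$ represents $\frac12g^i\overline A_{\kappa-i-l}$ for $i+l\le H$. It lies in $\mathcal V'$ when $l\ge2$. Using $\overline B_{\kappa-l}$ for $2\le l<H$, we also get $(0,\mathbf 1_{x=j})\in\mathcal V'$ for $3\le j\le H$. These elements span the common kernel of the six linear forms
\[Q(0),\quad Q(\tfrac12),\quad Q(1),\quad Q(\tfrac32),\quad\psi(1),\quad\psi(2).\]
It remains to find five elements of $\mathcal V'$ that are independent modulo this kernel.

For $0\le i\le3$, the element $a_{i,0}+\frac i{12}a_{i-1,1}$ lies in $\mathcal V'$. With $f(y)=y^{\underline i}$, it has $\psi(1)=f(\kappa)$ and
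\begin{align*}
Q(0)&=f(\kappa+1),&Q(1)&=\tfrac16\bigl(f(\kappa+1)+5f(\kappa)\bigr),\\
Q(\tfrac12)&=f(\kappa+\tfrac12),&Q(\tfrac32)&=\tfrac12\bigl(f(\kappa+\tfrac12)+f(\kappa-\tfrac12)\bigr).
\end{align*}
These values determine $f$ at four distinct points, so the four elements are independent. The form $6Q(1)-Q(0)-5\psi(1)$ kills all four. It takes the value $-8$ on $(0,2\cdot\mathbf 1_{x=1})-2a_{1,0}$, which represents $\overline B_\kappa$ and so lies in $\mathcal V'$. This is the fifth element.
\end{proof}

\end{document}
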